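\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{cord}{Corollary~D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\boxtimes$}}{\end{proof}}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\B{\mathcal B}
\newcommand\K{\mathcal K}
\newcommand\gch{\textsf{\textup{GCH}}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\spec}{Cspec}
\DeclareMathOperator{\tuk}{spec}
\DeclareMathOperator{\reg}{Reg}
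\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\U}{U}

\begin{document}
\title{Prescribing the $C$-sequence spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lambie-Hanson and Rinot proved that a nonempty $C$-sequence spectrum contains $\omega$, has a largest element, and is closed under taking cofinalities. We prove that it is also closed under countable suprema, and that countable spectra obey no other restriction. More generally, starting from a weakly compact cardinal, we realize any closed set of smaller cardinals that contains $\omega$ and is closed under cofinalities. The spectrum need not be closed, however. Under $\gch$ and below the first inaccessible, the possible sets of regular members of a nonempty spectrum are exactly those Tukey spectra of directed sets that contain $\omega$.
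\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Todorcevic \cite{Tod}, a strongly inaccessible cardinal fails to be weakly compact precisely when it carries a suitably nontrivial $C$-sequence. Lambie-Hanson and Rinot \cite{LHR2} attached to each $C$-sequence a cardinal that records its degree of nontriviality. Our subject is the question of which sets of degrees can occur.

Throughout, $\kappa$ is regular and uncountable. In a \emph{$C$-sequence} $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$, each $C_\beta$ is closed in $\beta$ and has the same supremum as $\beta$.

\begin{defn}[\cite{LHR2}]
Let $\chi(\vec C)$ be the least $\chi$ for which some $\Delta\in[\kappa]^\kappa$ has each of its proper initial segments covered by $\chi$ many entries of $\vec C$. The \emph{$C$-sequence spectrum} $\spec(\kappa)$ is the set of infinite values of $\chi(\vec C)$. The \emph{$C$-sequence number} $\chi(\kappa)$ is $0$ for weakly compact $\kappa$, and is the supremum of all values of $\chi(\vec C)$ otherwise.
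\end{defn}

\begin{defn}[\cite{LHR1}]
A coloring $c:[\kappa]^2\to\theta$ witnesses $\U(\kappa,\kappa,\theta,\chi)$ if, whenever $i<\theta$ and $\nu<\chi$, among any $\kappa$ many pairwise disjoint members of $[\kappa]^\nu$ there are $\kappa$ many such that $\min(c[a\times b])>i$ for any two of them with $a<b$. It is \emph{closed} if each set $\{\alpha<\beta\mid c(\alpha,\beta)\le i\}$ is closed in $\beta$.
\end{defn}

The general structure theory from \cite{LHR2} reads as follows.

\begin{fact}[{\cite[Theorems A(3) and D, and \S\S4--5]{LHR2}}]\label{old}
$\spec(\kappa)$ is nonempty iff $\chi(\kappa)>1$. In that case:
\begin{enumerate}
\item $\min(\spec(\kappa))=\omega$ and $\max(\spec(\kappa))=\chi(\kappa)$;
\item if $\chi\in\spec(\kappa)$, then $\cf(\chi)\in\spec(\kappa)$;
\item $\U(\kappa,\kappa,\omega,\chi(\kappa))$ has a closed witness;
\item if $\chi\in\spec(\kappa)$, then $\U(\kappa,\kappa,\chi,\chi)$ has a closed witness, and for regular $\chi<\kappa$ the converse holds.
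\end{enumerate}
\end{fact}

On the side of consistency, \cite[Theorem~C]{LHR2} gives an inaccessible whose $C$-sequence number is any prescribed regular $\theta$. In those models all regular cardinals below $\theta$ belong to the spectrum. Further models with a small $C$-sequence number were built by Rinot, You and Yuan \cite{RYY1,RYY2}. It is asked in \cite[\S6]{LHR2} whether the spectrum must be closed, whether it must contain a regular $\theta$ once it contains $\theta^+$, and whether a singular $\chi(\kappa)$ must have the cofinality of $\sup(\reg\cap\kappa)$.

Our first theorem adds new restrictions to Fact~\ref{old}.

\begin{thma}
Suppose that $\lambda$ is a singular accumulation point of $\spec(\kappa)$.
\begin{enumerate}
\item If $\cf(\lambda)=\omega$, then $\lambda\in\spec(\kappa)$.
\item If $\nu^\sigma<\lambda$ for all $\nu<\lambda$ and $\sigma<\cf(\lambda)$, then $\lambda\in\spec(\kappa)$ iff $\U(\kappa,\kappa,\cf(\lambda),\lambda)$ has a closed witness.
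\item If $\gch$ holds, $\kappa$ is inaccessible and $\lambda\notin\spec(\kappa)$, then $\spec(\kappa)$ contains $\lambda^+$, and contains $\mu^+$ for club many $\mu<\lambda$.
\end{enumerate}
\end{thma}
\begin{proof}
Clause~(2) is Theorem~\ref{limits}, and with Fact~\ref{old}(3) it gives Clause~(1). Clause~(3) is Theorem~\ref{silver}.
\end{proof}

The second theorem says that, for closed sets, Clauses (1) and (2) of Fact~\ref{old} are the only restrictions. It requires no assumption on cardinal arithmetic.

\begin{thmb}
Suppose that $\kappa$ is weakly compact, $\Lambda<\kappa$, and $X\s\Lambda\cup\{\kappa\}$ is a closed set of infinite cardinals such that $\omega\in X$ and $\cf(\chi)\in X$ for all $\chi\in X$. Then, in some forcing extension with no new $\Lambda$-sequences of ordinals, $\kappa$ is strongly inaccessible and $\spec(\kappa)=X$.
\end{thmb}
\begin{proof} See Subsection~\ref{secB}. \end{proof}

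The bound $\Lambda$ excludes just one set, which is treated in Remark~\ref{full}. Fact~\ref{old} and Theorem~A(1) imply that a spectrum is closed if it is countable, or if its maximum is at most $\aleph_{\omega_1}$. Theorem~B therefore completes the classification in both cases. For example, every set of infinite cardinals ${\le}\,\aleph_\omega$ that contains $\omega$ and has a largest element can be a spectrum.

To go beyond closed sets, recall that the \emph{Tukey spectrum} $\tuk(P)$ of a directed set $P$ consists of the infinite regular $\theta$ for which some $\theta$-sequence in $P$ has no bounded subsequence of length $\theta$; see \cite{GM,Gil,Ben}.

\begin{thmc}
\begin{enumerate}
\item Suppose that $\kappa$ is weakly compact, $P$ is a directed set with no greatest element, and $|P|\le\Lambda<\kappa$. Then, in some forcing extension with no new $\Lambda$-sequences of ordinals, $\kappa$ is strongly inaccessible, $\chi(\kappa)=\cf(P)$, and
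$$\spec(\kappa)\cap\reg=\{\omega\}\cup\tuk(P).$$
\item Suppose that $\gch$ holds, $\kappa$ is inaccessible, and $1<\chi(\kappa)<\kappa$. Let $A:=\spec(\kappa)\cap\reg$. Then there is a directed set $P$ of size ${<}\,\kappa$ such that $A\s\tuk(P)$ and every member of $\tuk(P)\setminus A$ is an inaccessible accumulation point of $A$.
\end{enumerate}
\end{thmc}
\begin{proof} See Subsection~\ref{secC1} for (1) and Subsection~\ref{secC2} for (2). \end{proof}

If $\gch$ holds in the ground model, our extensions preserve it, along with all cofinalities. So, under $\gch$ and below the first inaccessible, the possible regular parts of nonempty $C$-sequence spectra are exactly the Tukey spectra that contain $\omega$. We also obtain negative answers to the three questions above.

\begin{cord}
Relative to a weakly compact cardinal, each of the following is consistent with $\gch$ for an inaccessible $\kappa$:
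\begin{enumerate}
\item $\chi(\kappa)=\aleph_{\omega_1+1}$ and $\spec(\kappa)$ is not closed;
\item $\spec(\kappa)=\{\aleph_0,\aleph_2\}$;
\item $\spec(\kappa)=\{\aleph_0,\aleph_\omega\}$.
\end{enumerate}
\end{cord}
\begin{proof}
Start with $\gch$. Clauses (2) and (3) are instances of Theorem~B. For (1), apply Theorem~C(1) to $P:=\prod_{\xi<\omega_1}\aleph_{\xi+2}$, which has cofinality $\aleph_{\omega_1+1}$. Each $\aleph_{\xi+2}$ is in $\tuk(P)$, whereas $\aleph_1$ is not. By Fact~\ref{old}(2), the accumulation point $\aleph_{\omega_1}$ is missing from $\spec(\kappa)$.
\end{proof}

\subsection{Organization of this paper}
Section~2 recasts the spectrum in terms of families of closed sets and derives the restrictions. Section~3 presents a single forcing iteration, with criteria for a cardinal to enter the spectrum or to stay out of it. Section~4 chooses the parameters of the iteration, and Section~5 lists what remains open.

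\subsection{Notation and conventions}
$\reg$ is the class of infinite regular cardinals, and $E^\kappa_{>\mu}$ is the set of limit ordinals below $\kappa$ of cofinality greater than $\mu$. For $x\s\kappa$, $\acc(x)$ is the set of all nonzero $\alpha<\kappa$ with $\sup(x\cap\alpha)=\alpha$, whether or not $\alpha\in x$. A set of cardinals, or a bounded subset of $\kappa$, is \emph{closed} if it contains the supremum of each of its nonempty subsets. Clubs in $\kappa$ are taken to consist of nonzero limit ordinals. For such a club $E$, put $\alpha^E:=\min(E\setminus(\alpha+1))$. A subset of $[\kappa]^{<\omega}$ is \emph{hereditary} if it is closed under subsets.

\section{Restrictions on the $C$-sequence spectrum}

\subsection{Families of closed sets}
By a \emph{family} we mean a nonempty collection of closed bounded subsets of $\kappa$. A family $\F$ \emph{$\mu$-covers} $\Delta$ if, for every $\gamma<\kappa$, the set $\Delta\cap\gamma$ is covered by at most $\mu$ members of $\F$. Let $\chi(\F)$ be the least $\mu<\kappa$ such that $\F$ $\mu$-covers some $\Delta\in[\kappa]^\kappa$, and let $\chi(\F):=\kappa$ if there is none. Since $\beta\in C_{\beta+1}$ for $\beta>0$, we have $\chi(\vec C)=\chi(\{C_\beta\cup\{\beta\}\mid\beta<\kappa\})$ whenever either side is infinite.

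We shall often use the following observation.
\begin{itemize}
\item[$(*)$] If $\alpha\in E^\kappa_{>\mu}$ is an accumulation point of a union of $\mu$ closed sets, then $\alpha$ belongs to one of them.
\end{itemize}
In particular, a family that $\mu$-covers $\Delta$ also $\mu$-covers $\acc(\Delta)\cap E^\kappa_{>\mu}$. Intersecting clubs, we see that if $\mu^+<\kappa$, then fewer than $\kappa$ families of value at most $\mu$ have a common witness $\Delta$. Let $\bigwedge_i\F_i$ be the family of all intersections $\bigcap_ix_i$ with $x_i\in\F_i$. For fewer than $\kappa$ families, it follows that
\begin{equation}\label{meet}
\sup\nolimits_i\chi(\F_i)\le\chi\big(\textstyle\bigwedge_i\F_i\big)\le\prod_i\chi(\F_i),
\end{equation}
provided that the successor of the product is below $\kappa$.

\begin{lemma}\label{union}
Suppose that $\mu^+<\kappa$ and $\chi(\F),\chi(\G)>\mu$. For every $\Delta\in[\kappa]^\kappa$ there is $\gamma<\kappa$ such that $\Delta\cap\gamma$ cannot be covered by $\mu$ members of $\F$ together with $\mu$ members of $\G$.
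\end{lemma}
\begin{proof}
For $\epsilon<\kappa$, pick $f(\epsilon)<\kappa$ such that $\Delta\cap(\epsilon,f(\epsilon))$ cannot be covered by $\mu$ members of $\G$. Let $\Delta'$ be the set of closure points of $f$ in $E^\kappa_{>\mu}$. Pick $\gamma$ such that $\Delta'\cap\gamma$ cannot be covered by $\mu$ members of $\F$.

Any $\mu$ members of $\F$ omit some $\delta\in\Delta'\cap\gamma$. By $(*)$, they omit an interval $(\epsilon,\delta)$ with $\epsilon<\delta$. This interval includes $\Delta\cap(\epsilon,f(\epsilon))$, which the members of $\G$ fail to cover.
\end{proof}

\begin{lemma}\label{families}
Suppose that $\chi$ is infinite and $\chi^+<\kappa$. Then $\chi\in\spec(\kappa)$ iff $\chi=\chi(\F)$ for some family $\F$.
\end{lemma}
\begin{proof}
Only the backward implication needs proof. Suppose that $\Delta$ witnesses $\chi(\F)=\chi$. Keeping only the sets used in the covers, we may assume that $|\F|\le\kappa$. Let $D:=\acc(\Delta)$, and let $\G$ be the family of closed bounded $x$ with $|x\cap D|\le\chi$. Then $\chi(\G)>\chi$. Indeed, otherwise $\G$ would $\chi$-cover $D\cap D'\cap E^\kappa_{>\chi}$ for some club $D'$, and this set has an initial segment of size $\chi^+$.

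Let $C_{\beta+1}:=\{\beta\}$. For $\beta\in D\cap E^\kappa_{>\chi}$, some $x\in\F$ meets $\beta$ cofinally, and we let $C_\beta:=x\cap\beta$. For the other $\beta\in D$, let $C_\beta$ have order type $\cf(\beta)$. For limit $\beta\notin D$, let $C_\beta$ be disjoint from $D$. Finally, choose distinct limit ordinals $\beta_x>\sup(x)$ for $x\in\F$, and add the elements of $x$ to $C_{\beta_x}$.

The last step ensures that $\chi(\vec C)\le\chi$. Each $C_\beta$ is covered by one member of $\F$ and one member of $\G$, so $\chi(\vec C)\ge\chi$ by Lemma~\ref{union}.
\end{proof}

\subsection{Singular accumulation points}

\begin{thm}\label{limits}
Suppose that $\lambda$ is a singular accumulation point of $\spec(\kappa)$, and that $\nu^\sigma<\lambda$ for all $\nu<\lambda$ and $\sigma<\cf(\lambda)$. Then $\lambda\in\spec(\kappa)$ iff $\U(\kappa,\kappa,\cf(\lambda),\lambda)$ has a closed witness.
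\end{thm}
\begin{proof}
Fix families $\F_i$, for $i<\cf(\lambda)$, whose values $\lambda_i:=\chi(\F_i)$ increase to $\lambda$. If $\lambda\in\spec(\kappa)$, take $c$ from Fact~\ref{old}(4). Then $(\alpha,\beta)\mapsto\min\{i\mid c(\alpha,\beta)\le\lambda_i\}$ is as required.

Conversely, let $c$ be a closed witness to $\U(\kappa,\kappa,\cf(\lambda),\lambda)$. By Fact~\ref{old}(1), we may assume that $\lambda<\chi(\kappa)$. Then $\lambda^+<\kappa$, since trivially $\chi(\lambda^+)\le\lambda$. Consider the families
$$\mathcal H_i:=\big\{\{\alpha\le\gamma\mid c(\alpha,\beta)\le i\}\bigm|\gamma<\beta<\kappa\big\}.$$

\begin{claim} $\chi(\mathcal H_i)\ge\lambda$ for all $i<\cf(\lambda)$. \end{claim}
\begin{cproof}
Suppose that $\mathcal H_i$ $\nu$-covers $\Delta\in[\kappa]^\kappa$, with $\nu<\lambda$ infinite. For $\gamma\in E^\kappa_{>\nu}$, pick $b_\gamma\in[\kappa]^{\le\nu}$ such that for each $\alpha\in\Delta\cap\gamma$ there is $\beta\in b_\gamma$ above $\alpha$ with $c(\alpha,\beta)\le i$. Put $a_\gamma:=\{\min(\Delta\setminus\gamma)\}\cup(b_\gamma\setminus\gamma)$.

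By Fodor's lemma and thinning out, there are $\epsilon<\kappa$ and $T\in[\kappa\setminus\epsilon]^\kappa$ such that $b_\gamma\cap\gamma\s\epsilon$, $|a_\gamma|=|a_\delta|$ and $a_\gamma\s\delta$ for all $\gamma<\delta$ in $T$. For such $\gamma,\delta$, the ordinal $\beta\in b_\delta$ that serves $\min(\Delta\setminus\gamma)$ exceeds $\epsilon$, so it lies in $a_\delta$. Thus $\min(c[a_\gamma\times a_\delta])\le i$, contrary to the choice of $c$.
\end{cproof}

Let $\G:=\bigcup_{i<\cf(\lambda)}\big(\mathcal H_i\wedge\bigwedge_{j\le i}\F_j\big)$. By \eqref{meet}, some $\Delta\in[\kappa]^\kappa$ is $\lambda$-covered by $\bigwedge_{j\le i}\F_j$ for every $i$. Each $\gamma<\kappa$ is covered by taking one member from each $\mathcal H_i$. Hence $\G$ $\lambda$-covers $\Delta$.

On the other hand, for any $i$, every member of $\G$ is included in a member of $\mathcal H_i$ or in a member of $\F_i$. So $\chi(\G)\ge\lambda_i$ by Lemma~\ref{union}. Therefore $\chi(\G)=\lambda$, and Lemma~\ref{families} applies.
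\end{proof}

The next proof adapts the pressing-down argument familiar from Silver's theorem \cite{Sil}.

\begin{thm}\label{silver}
Suppose that $\gch$ holds, $\kappa$ is inaccessible, and $\lambda\notin\spec(\kappa)$ is a singular accumulation point of $\spec(\kappa)$. Then $\lambda^+\in\spec(\kappa)$, and $\mu^+\in\spec(\kappa)$ for club many $\mu<\lambda$.
\end{thm}
\begin{proof}
By Theorem~A(1), $\sigma:=\cf(\lambda)$ is uncountable. Fix an increasing continuous sequence $\langle\lambda_i\mid i\le\sigma\rangle$ of cardinals above $\sigma$ with $\lambda_\sigma=\lambda$, and families $\F_i$ with $\chi(\F_i)=\lambda_{i+1}$. For limit $j\le\sigma$, put $\G_j:=\bigwedge_{i<j}\F_i$. By \eqref{meet} and Lemma~\ref{families}, $\chi(\G_j)\in\{\lambda_j,\lambda_j^+\}\cap\spec(\kappa)$. In particular, $\chi(\G_\sigma)=\lambda^+$.

It remains to show that $T:=\{j<\sigma\text{ limit}\mid\chi(\G_j)=\lambda_j\}$ is nonstationary. Suppose otherwise, and fix a common witness $\Delta$ for these families. Given $\gamma<\kappa$, choose for each $j\in T$ a cover $\{z_{j,\xi}\mid\xi<\lambda_j\}\s\G_j$ of $\Delta\cap\gamma$. By Fodor's lemma, each $\alpha\in\Delta\cap\gamma$ belongs to $\bigcap_{j\in T'}z_{j,h(j)}$ for some unbounded $T'\s T$, some $i<\sigma$ and some $h:T'\to\lambda_i$. There are at most $\lambda$ such intersections, and each is included in a member of $\G_\sigma$. So $\chi(\G_\sigma)\le\lambda$, a contradiction.
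\end{proof}

\subsection{From the spectrum to a directed set}\label{secC2}

\begin{proof}[Proof of Theorem~C(2)]
For $\nu\in A$, fix a family $\F_\nu$ with $\chi(\F_\nu)=\nu$. For $x\s A$, call a set \emph{$x$-small} if it has the form $\bigcup_{\nu\in x}\bigcup Z_\nu$ with $Z_\nu\in[\F_\nu]^{<\nu}$. Let $\G_x$ be the family of closures of $x$-small sets, and put
$$J:=\{x\s A\mid\chi(\G_x)>1\}.$$
By Lemma~\ref{union} with $\mu=1$, $J$ is an ideal, possibly improper. By $(*)$, we have $x\notin J$ iff there is a club $D$ such that every proper initial segment of $D\cap E^\kappa_{>\chi(\kappa)}$ is included in an $x$-small set. Consequently $\{\nu\}\in J$ for all $\nu\in A$. Otherwise one cardinal below $\nu$ would bound $|Z_\nu|$ for cofinally many initial segments, contradicting $\chi(\F_\nu)=\nu$.

Write $\supp(f):=\{\nu\mid f(\nu)\ne0\}$, and order $P:=\{f\in\prod A\mid\supp(f)\in J\}$ pointwise. Then $P$ is directed, $|P|<\kappa$ and $A\s\tuk(P)$. Let $\theta\notin A$ be regular and not an accumulation point of $A$. The next two claims show that $\theta\notin\tuk(P)$. We may assume that $\theta<\kappa$.

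\medskip\noindent\textbf{Claim 1.} \emph{There are fewer than $\theta$ restrictions $f\restriction\theta$ with $f\in P$.}
\begin{cproof}
This is clear if $A\cap\theta$ is finite. Otherwise $A\cap\theta$ has a largest accumulation point $\lambda<\theta$, and $A\cap[\lambda,\theta)$ is finite. By $\gch$, only the case $\theta=\lambda^+$ needs attention, and there it suffices to show that no cofinal $x\s A\cap\lambda$ is in $J$.

Since $\lambda^+\notin\spec(\kappa)$, Lemma~\ref{families} and \eqref{meet} give $\chi(\bigwedge_{\nu\in x}\F_\nu)=\lambda$. Let $\langle z_\xi\mid\xi<\lambda\rangle$ be members of this family. Whenever $\nu<\nu'$ are consecutive in $x$, put into $Z_{\nu'}$ a superset from $\F_{\nu'}$ of each $z_\xi$ with $\xi<\nu$. This yields an $x$-small set including $\bigcup_\xi z_\xi$. Thus $x\notin J$.
\end{cproof}

\noindent\textbf{Claim 2.} \emph{For every sequence $\langle f_\xi\mid\xi<\theta\rangle$ in $P$, some member of $P$ dominates $\theta$ many of its terms on $A\setminus\theta$.}
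\begin{cproof}
Let $x_\xi:=\{\nu\in\supp(f_\xi)\mid\nu>\theta^+\}$. Pointwise suprema exist on $A\setminus\theta$, and $J$ contains all singletons. So it suffices to find $S\in[\theta]^\theta$ with $\bigcup_{\xi\in S}x_\xi\in J$. Suppose that there is none. Choose one club $D$ witnessing all these failures, and put $\Delta:=D\cap E^\kappa_{>\chi(\kappa)}$.

Fix $\gamma<\kappa$, and merge the covers of $\Delta\cap\gamma$ given by the $2^\theta=\theta^+$ many sets $S$. We obtain sets $Z_\nu\in[\F_\nu]^{<\nu}$, for $\nu\in A$ above $\theta^+$, that work for all $S$ at once. Let $w^\gamma_\xi\in\G_{x_\xi}$ be the closure of $\bigcup_{\nu\in x_\xi}\bigcup Z_\nu$. Every $\alpha\in\Delta\cap\gamma$ lies in $w^\gamma_\xi$ for all but boundedly many $\xi$. Hence the sets $d^\gamma_\xi:=\bigcap_{\zeta\ge\xi}w^\gamma_\zeta$, for $\xi<\theta$, cover $\Delta\cap\gamma$.

The family of all $d^\gamma_\xi$ thus has value at most $\theta$. Since $\theta\notin\spec(\kappa)$, it $\mu$-covers some $\Delta'\in[\kappa]^\kappa$ with $\mu<\theta$. There is $\zeta<\theta$ that bounds the lower indices in the covers of cofinally many initial segments of $\Delta'$. Then $\G_{x_\zeta}$ $\mu$-covers $\Delta'$. But a union of $\mu$ members of $\G_{x_\zeta}$ is included in a single member, so $x_\zeta\notin J$. This is a contradiction.
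\end{cproof}

Given a $\theta$-sequence in $P$, thin it out so that its terms agree below $\theta$, and apply Claim~2.
\end{proof}

\section{Changing the $C$-sequence spectrum}

In this section, $\kappa$ is weakly compact in $V$. Fix an infinite cardinal $\Lambda<\kappa$, and let $I$ be the set of strongly inaccessible cardinals in $(\Lambda,\kappa)$. Fix also a set $\mathfrak B$ of size at most $\kappa$ such that each $\B\in\mathfrak B$ is a nonempty collection of at most $\kappa$ hereditary subsets of $[\kappa]^{<\omega}$, closed under finite unions.

We force at every member of $I$ but not at $\kappa$, and we use the omitted forcing at $\kappa$ to analyze the extension. This way of exploiting weak compactness goes back to Kunen \cite{Kun}, and variants of it appear in \cite{LHR2,RYY2}.

\subsection{The iteration}

\begin{defn}
A \emph{string} is a function $u$ with domain $\ell(u)+1$, for some $\ell(u)<\kappa$ called its \emph{length}, such that:
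\begin{itemize}
\item $u(\eta)\in[\eta]^{<\omega}$ for all $\eta$;
\item for every nonzero limit $\alpha\le\ell(u)$, we have $u(\alpha)\s u(\eta)$ for all large enough $\eta<\alpha$, with equality cofinally often.
\end{itemize}
Put $\tp(u):=u(\ell(u))$.
\end{defn}

Note that $u^{-1}[B]$ is closed whenever $B$ is hereditary.

We define an Easton-support iteration $\mathbb P_\kappa$ that is trivial outside $I$. At $\delta\in I$ it forces with a poset $\mathbb Q_\delta$ that adds a string $g_\delta$ of length $\delta$. Write $G_\delta$ for the generic filter on $\mathbb P_\delta$.

\begin{defn}
Let $\delta\in I\cup\{\kappa\}$, and work in $V[G_\delta]$. A string $u$ of length ${<}\,\delta$ is \emph{legal} if for every $\gamma\in I$ with $\gamma\le\ell(u)$ there is a club $e\s\gamma$, with $e\in V$, such that
$$\forall\B\in\mathfrak B\ \forall B\in\B\ \exists B'\in\B\ \big(e\cap u^{-1}[B]\s g_\gamma^{-1}[B']\big).$$
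The conditions of $\mathbb Q_\delta$ are the legal strings of length ${<}\,\delta$. We let $r\le q$ iff $q\s r$, $\tp(r)=\tp(q)$, and $\tp(q)\s r(\eta)$ whenever $\ell(q)\le\eta\le\ell(r)$. A formal greatest element is adjoined and then ignored. The string $g_\delta$ is the union of the generic filter, followed at $\delta$ by the common top of its members.
\end{defn}

For legal $q,u$ with $\ell(q)<\ell(u)$, define a string $q*u$ of length $\ell(u)+1$ by
$$(q*u)(\eta):=\begin{cases}q(\eta)&\text{if }\eta\le\ell(q);\\ u(\eta)\cup\tp(q)&\text{if }\ell(q)<\eta\le\ell(u);\\ \tp(q)&\text{if }\eta=\ell(u)+1.\end{cases}$$
It is legal because each $B$ is hereditary, and $q*u\le q$. If $\ell(u)\le\ell(q)$, put $q*u:=q$. Clearly $g_\delta$ is legal, and so is $u\restriction(\gamma+1)$ for legal $u$.

\begin{lemma}\label{basic}
For $\delta\in I\cup\{\kappa\}$, the following hold in $V[G_\delta]$.
\begin{enumerate}
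\item $\delta$ and all members of $I\cap\delta$ are strongly inaccessible.
\item There are legal strings of every length ${<}\,\delta$.
\item If $\mu\le\ell(q)$, then every decreasing sequence of length ${\le}\,\mu$ below $q$ has a lower bound in $\mathbb Q_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\delta$.

(1) By (2) and (3) at earlier stages, each earlier $\mathbb Q_\gamma$ has a dense open $\mu^+$-closed subset for every $\mu<\gamma$. By the usual factoring of Easton iterations \cite[\S7]{Cum}, the stages above any infinite $\mu<\delta$ add no $\mu$-sequences of ordinals, and the stages up to $\mu$ form a poset smaller than the next inaccessible. This gives (1).

(2) Use induction on the length $\alpha$. At a successor, append $\emptyset$. For $\alpha\in I$, use $g_\alpha$. A limit $\alpha\notin I$ has a club $c$ disjoint from $I$ whose nonaccumulation points are successor ordinals. Give $u$ the value $\emptyset$ on $c\cup\{\alpha\}$, and on each gap of $c$ copy a legal string that is long enough. Every member of $I\cap\alpha$ lies inside a gap, so $u$ is legal.

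(3) If the supremum $\alpha$ of the lengths is not attained, then $\cf(\alpha)\le\mu<\alpha$. So $\alpha<\delta$ and $\alpha\notin I$. Take the union of the sequence and append $\tp(q)$.
\end{proof}

Let $W:=V[G_\kappa]$. The same factoring shows that $W$ has no new $\Lambda$-sequences of ordinals, and that for $\delta\in I$ every sequence of ordinals of length ${<}\,\delta$ in $W$ lies in $V[G_\delta]$. It also shows, as usual, that cofinalities and $\gch$ are preserved if $V\models\gch$. Since $\kappa$ is Mahlo, $\mathbb P_\kappa$ has the $\kappa$-cc, so every club in $\kappa$ has a subclub in $V$.

For the rest of this section we work in $W$, and \emph{condition} means member of $\mathbb Q_\kappa$. Weak compactness enters through the next lemma.

\begin{lemma}\label{reflect}
Let $f_\delta:\delta\to\delta$ be given for $\delta\in I$. One can assign to each condition $q$ a function $t_q$ from an ordinal ${\le}\,\ell(q)$ to $\kappa$ so that:
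\begin{enumerate}
\item if $r\le q$, then $t_q\s t_r$;
\item for each $\eta<\kappa$, densely many $q$ satisfy $\eta\in\dom(t_q)$;
\item for each $q$, there are arbitrarily large $\delta\in I$ with $q\s g_\delta$ and $t_q\s f_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $V$, take a transitive $M\prec H_{\kappa^+}$ of size $\kappa$, closed under ${<}\kappa$-sequences and containing $V_\kappa$, $\mathfrak B$, $\mathbb P_\kappa$ and a name $\dot f$ for $\langle f_\delta\mid\delta\in I\rangle$. Take an elementary $j:M\to N$ with $N$ transitive and critical point $\kappa$.

Then $\kappa\in j(I)$, and $j(\mathbb P_\kappa)$ factors as $\mathbb P_\kappa*\dot{\mathbb Q}_\kappa*\dot{\mathbb R}$. The middle factor is our $\mathbb Q_\kappa$, since in both models it is $\bigcup_{\delta\in I}\mathbb Q_\delta$. In the sense of $N$, the tail $\dot{\mathbb R}$ adds no $\kappa$-sequences of ordinals. So in $N[G_\kappa]$ there are $\mathbb Q_\kappa$-names $\dot s$ and $\dot t$ such that $\dot s$ is a tail condition forcing $j(\dot f)_\kappa=\dot t$. Let $t_q$ be the longest initial segment of $\dot t\restriction\ell(q)$ that $q$ decides. Clause~(1) is clear, and (2) follows from the distributivity of $\mathbb Q_\kappa$.

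For (3), fix $q$ and $\epsilon<\kappa$. In a further extension, take a generic $H$ for $\mathbb Q_\kappa*\dot{\mathbb R}$ containing $(q,\dot s)$, and lift $j$ to $M[G_\kappa]\to N[G_\kappa*H]$. The lift fixes $q$, $t_q$ and $\epsilon$. In the target model, $\kappa$ witnesses the image of the statement that some $\delta\in I\setminus\epsilon$ satisfies $q\s g_\delta$ and $t_q\s f_\delta$. By elementarity, that statement is true.
\end{proof}

\subsection{Putting cardinals into the spectrum}
For $\B\in\mathfrak B$, consider the family
$$\F_\B:=\{u^{-1}[B]\mid u\text{ is legal},\ B\in\B\}.$$

\begin{lemma}\label{lower}
Suppose that $\B\in\mathfrak B$ and $\mu,\epsilon<\kappa$. If $[\epsilon]^{<\omega}$ cannot be covered by $\mu$ members of $\B$, then $\chi(\F_\B)>\mu$.
\end{lemma}
\begin{proof}
Otherwise $\F_\B$ $\mu$-covers $D\cap E^\kappa_{>\mu}$ for a club $D\in V$. Pick $\delta\in I\cap\acc(D)$ above $\mu$ and $\epsilon$, and let $\{u_i^{-1}[B_i]\mid i<\mu\}$ cover $D\cap E^\kappa_{>\mu}\cap\delta$. The lengths $\ell(u_i)$ that are below $\delta$ have a bound $\zeta<\delta$. For the other $i$, let $e_i$ and $B_i'$ be given by the legality of $u_i$ at $\delta$. Then $e:=D\cap\delta\cap\bigcap_ie_i$ is a club in $\delta$ that belongs to $V[G_\delta]$. Pick $a\in[\epsilon]^{<\omega}$ outside all the sets $B'_i$.

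Given $q\in\mathbb Q_\delta$, choose $\alpha\in e\cap E^\kappa_{>\mu}$ above $\ell(q)$, $\epsilon$ and $\zeta$, and a legal $u$ of length $\alpha$. The string $w(\eta):=u(\eta)\cup(a\cap\eta)$ is legal, and $a\s(q*w)(\alpha)$. By genericity, there is $\alpha\in e\cap E^\kappa_{>\mu}$ above $\zeta$ with $a\s g_\delta(\alpha)$. This $\alpha$ belongs to some $u_i^{-1}[B_i]$. Then $g_\delta(\alpha)\in B_i'$, and so $a\in B'_i$, a contradiction.
\end{proof}

\begin{cor}\label{in}
\begin{enumerate}
\item Let $\chi<\kappa$ be an infinite cardinal. Suppose that $\B\in\mathfrak B$ has size at most $\chi$ and union $[\kappa]^{<\omega}$, and that for some $\epsilon<\kappa$, fewer than $\chi$ members of $\B$ never cover $[\epsilon]^{<\omega}$. Then $\chi\in\spec(\kappa)$.
\item If the singleton $\{[\xi]^{<\omega}\}$ belongs to $\mathfrak B$ for all $\xi\in[\Lambda,\kappa)$, then $\kappa\in\spec(\kappa)$.
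\end{enumerate}
\end{cor}
\begin{proof}
(1) By Lemma~\ref{basic}(2), $\F_\B$ $\chi$-covers $\kappa$. Now apply Lemmas \ref{lower} and~\ref{families}.

(2) For limit $\beta>\Lambda$, choose a legal $u_\beta$ of length $\beta$ and $\xi_\beta\in[\Lambda,\beta)$ with $\tp(u_\beta)\s\xi_\beta$. Let $C_\beta:=\{\eta\in[\xi_\beta,\beta)\mid u_\beta(\eta)\s\xi_\beta\}$. Complete this to a $C$-sequence with $C_{\beta+1}=\{\beta\}$.

Suppose that $\Delta$ witnesses $\chi(\vec C)\le\mu$ for some infinite $\mu<\kappa$, and let $\gamma\in E^\kappa_{>\mu}$ exceed $\Lambda$. If $C_\beta$ meets $\gamma$, then either $\beta<\gamma$, or $\beta$ is a limit and $\xi_\beta<\gamma$. So there is $\xi\in[\Lambda,\gamma)$ such that $\Delta\cap[\xi,\gamma)$ is covered by $\mu$ members of $\F_{\{[\xi]^{<\omega}\}}$. By Fodor's lemma, one $\xi$ works for cofinally many $\gamma$. This contradicts Lemma~\ref{lower} with $\epsilon:=\xi+1$.
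\end{proof}

\subsection{Keeping cardinals out of the spectrum}
We shall build long decreasing sequences of conditions. To pass through members of $I$, we use a fixed legal string as a guide.

\begin{defn}
Let $R\s[\kappa]^{<\omega}$ be nonempty and hereditary.
\begin{enumerate}
\item For $a,b\in[\kappa]^{<\omega}$, write $a\le_Rb$ if the following holds for every $\B\in\mathfrak B$ that has no member including $R$: each $B\in\B$ that contains $b$ also contains $a$.
\item A string $v$ \emph{follows} a string $u$ on $E$ if, for every $\alpha\in E\cap\dom(u)\cap\dom(v)$, either $u(\alpha)\s v(\alpha)$, or else $u(\alpha)\in R$ and $u(\alpha)\le_Rv(\alpha)$.
\end{enumerate}
\end{defn}

The set $R$ in (2) will be clear from the context. Note that the requirement at $\alpha$ persists when $v(\alpha)$ is enlarged.

\begin{lemma}\label{limitstep}
Suppose that $E\in V$ is a club in $\kappa$, $u$ is legal, and $\delta\in\acc(E)\cap\dom(u)$. Consider a decreasing sequence of conditions that follow $u$ on $E$, whose lengths are below $\delta$ and converge to $\delta$. Then its union, with the common top appended, is a lower bound.
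\end{lemma}
\begin{proof}
Call this string $q$. We need only check legality at $\delta$, in case $\delta\in I$. Let $e$ witness the legality of $u$ at $\delta$, and let $B\in\B\in\mathfrak B$. If some $B_0\in\B$ includes $R$, then $E\cap\delta\cap q^{-1}[B]\s u^{-1}[B\cup B_0]$. Otherwise $E\cap\delta\cap q^{-1}[B]\s u^{-1}[B]$. Hence $e\cap E$ witnesses the legality of $q$.
\end{proof}

\begin{lemma}\label{upper}
Let $\nu<\kappa$ be infinite. Suppose that $[\kappa]^{<\omega}$ is the union of $\nu$ nonempty hereditary sets, each of which is included in a member of every $\B\in\mathfrak B$. Then $\chi(\kappa)\le\nu$.
\end{lemma}
\begin{proof}
Given $\vec C$, apply Lemma~\ref{reflect} to $f_\delta(\eta):=\min(C_\delta\setminus\eta)$. There are fewer than $\kappa$ strings of each length. So there is a club $E\in V$ such that, whenever $\ell(r)<\alpha\in E$, some $q\le r$ satisfies $\ell(q)<\alpha$, $\ell(r)\in\dom(t_q)$ and $t_q(\ell(r))<\alpha$.

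Fix $\gamma<\kappa$ and a legal $u$ of length $\gamma$. Let $R$ be one of the given sets, so that $a\le_Rb$ holds for all $a,b$. Suppose that the closed set $C:=E\cap u^{-1}[R]$ is nonempty. We build a decreasing sequence $\langle q_\alpha\mid\alpha\in C\rangle$ of conditions following $u$ on $E$, with $\alpha\le\ell(q_\alpha)<\alpha^E$.

At $\alpha\in\acc(C)$, let $r$ be given by Lemma~\ref{limitstep}. At any other $\alpha$, let $r:=q*(u\restriction(\alpha+1))$, where $q$ is the preceding condition, or the string of length $0$ at the start. In both cases $r$ follows $u$ on $E$ and $\alpha\le\ell(r)<\alpha^E$. Choose $q_\alpha\le r$ of length ${<}\,\alpha^E$ with $t_{q_\alpha}(\ell(r))<\alpha^E$.

Applying Lemma~\ref{reflect}(3) to $q_{\max(C)}$, we find $\delta$ such that $C_\delta$ meets $[\alpha,\alpha^E)$ for all $\alpha\in C$. As $R$ varies, we get $\nu$ closed sets $C_\delta\cup\{\delta\}$ whose union meets $[\alpha,\alpha^E)$ for all $\alpha\in E\cap\gamma$. By $(*)$, they cover $\acc(E)\cap E^\kappa_{>\nu}\cap\gamma$.
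\end{proof}

To create gaps in the spectrum, we nest this construction inside itself finitely many times. The depth of the nesting is measured by the following rank, which is modeled on the number of steps in Todorcevic's walks \cite{Tod}. Fix a nonempty hereditary $R$.

\begin{defn}
Let $u$ be a string and $Y\s\dom(u)$. The set $Y$ has \emph{$u$-rank ${\le}\,0$} if it is empty. It has \emph{$u$-rank ${\le}\,n+1$} if there is a nonempty closed $C\s\dom(u)$ such that:
\begin{itemize}
\item $u$ is constant on $C$, with value in $R$;
\item $Y\cap\min(C)=\emptyset$;
\item $Y\cap J$ has $u$-rank ${\le}\,n$ for every interval $J$ disjoint from $C$.
\end{itemize}
\end{defn}

By induction, having $u$-rank ${\le}\,n$ passes to subsets, and is preserved when $u$ is extended, or is restricted to a string whose domain still includes $Y$. Taking $C=\{0\}$ shows that it implies having $u$-rank ${\le}\,n+1$.

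\begin{lemma}\label{rank}
For every string $u$, the set $Z:=u^{-1}[R]$ is a countable union of sets of finite $u$-rank.
\end{lemma}
\begin{proof}
We prove this for $Z\cap(\beta+1)$ by induction on $\beta\le\ell(u)$. If $\beta\notin\acc(Z)$, use the induction hypothesis and the fact that $Z\cap\{\beta\}$ has rank ${\le}\,1$.

If $\beta\in\acc(Z)$, then $u(\beta)\in R$. For large enough $\epsilon<\beta$, the set $C:=\{\eta\in[\epsilon,\beta]\mid u(\eta)=u(\beta)\}$ is closed and accumulates at $\beta$. For each gap $J$ between consecutive points of $C$, write $Z\cap J=\bigcup_{n<\omega}Y^J_n$ with $Y_n^J$ of rank ${\le}\,n$. Then $C\cup\bigcup_JY^J_n$ has rank ${\le}\,n+1$. These sets cover $Z\cap[\min(C),\beta]$, and the induction hypothesis takes care of $Z\cap\min(C)$.
\end{proof}

Now fix an uncountable cardinal $\lambda<\kappa$. Let $\K$ be either $[\lambda]^{<\omega}$ or, if $\lambda$ is regular, the set of ordinals below $\lambda$. In both cases we view $\K$ as a collection of subsets of $\lambda$, ordered by inclusion.

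\begin{defn}
\begin{enumerate}
\item $R$ is \emph{$\K$-compact} if for every sequence $\langle a_K\mid K\in\K\rangle$ in $R$ there is $b\in[\kappa]^{<\omega}$ such that $a_K\le_Rb$ for cofinally many $K\in\K$.
\item A \emph{rule} is a map $\Phi$ that assigns to each legal $u$ a function $\Phi(u):\ell(u)\to\lambda$.
\item For $K\in\K$ and a club $E$, the pair $(K,E)$ \emph{$n$-controls} $\Phi$ if the following holds. For every legal $u$ and every $Y\s E$ of $u$-rank ${\le}\,n$, there is a legal $v$ such that $\ell(v)\ge\ell(u)$, $v$ follows $u$ on $E$, and for each $\alpha\in Y$ the function $\Phi(v)$ takes a value in $K$ somewhere in $[\alpha,\alpha^E)$.
\end{enumerate}
\end{defn}

Control is preserved by enlarging $K$ and by shrinking $E$. The next lemma is the main step of the construction.

\begin{lemma}\label{main}
If $R$ is $\K$-compact, then for every $n<\omega$, every rule is $n$-controlled by some pair.
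\end{lemma}
\begin{proof}
For $n=0$, take $v:=u$. Assume the lemma for $n$, and let $\Phi$ be a rule. Apply Lemma~\ref{reflect} with $f_\delta:=\Phi(g_\delta)$ for $\delta>\lambda$. Then each $t_q$ takes values in $\lambda$. For a condition $q$ and a legal $w$, choose $r(q,w)\le q*w$ with $\ell(w)\s\dom(t_{r(q,w)})$, and put
$$\Phi_q(w):=t_{r(q,w)}\restriction\ell(w).$$
Each $\Phi_q$ is a rule, so it is $n$-controlled by some pair $(K_q,E_q)$.

Call $q$ \emph{$K$-good} if every $r\le q$ has an extension $r'$ such that $K_{r'}\s K$ and $t_{r'}(\eta)\in K$ for some $\eta\ge\ell(r)$. This property is preserved by extending $q$ and by enlarging $K$.

\begin{claim}\label{good}
Every condition has an extension that is $K$-good for some $K\in\K$.
\end{claim}
\begin{cproof}
Suppose that $q$ has none. We may assume that $\ell(q)\ge\lambda$. For each $K$, the conditions $r$ that have no extension $r'$ as above are dense below $q$. By Lemma~\ref{basic}(3), some condition $r$ lies below such a condition $r_K$ for every $K\in\K$. Pick $r'\le r$ with $\ell(r)\in\dom(t_{r'})$. Any $K$ including $K_{r'}\cup\{t_{r'}(\ell(r))\}$ contradicts the choice of $r_K$.
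\end{cproof}

In the next claim, $q$ extends $s$ as a function, and may have a different top.

\begin{claim}\label{start}
There are $K\in\K$ and a condition $s_0$ with $\tp(s_0)=\emptyset$ such that, for all $s\le s_0$ and $a\in R$, some $K$-good $q\supseteq s$ satisfies $a\le_R\tp(q)$.
\end{claim}
\begin{cproof}
Suppose not. If $(s,a)$ has no such $q$, then neither has $(s',a)$ for $s'\le s$. So, starting from a condition of length ${\ge}\,\lambda$ with empty top and using Lemma~\ref{basic}(3), we find one condition $s$ and $\langle a_K\mid K\in\K\rangle$ in $R$ such that, for every $K$, no $K$-good $q\supseteq s$ satisfies $a_K\le_R\tp(q)$.

Let $b$ be given by $\K$-compactness. Lengthen $s$ past $\sup(b)$ and append $b$. By Claim~\ref{good}, the resulting condition has an extension $q$ that is $K$-good for some $K$. Enlarging $K$, we get $a_K\le_Rb=\tp(q)$, a contradiction.
\end{cproof}

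Fix such $K$ and $s_0$. As $\kappa$ is strongly inaccessible, there is a club $E\in V$ above $\ell(s_0)$ such that the following hold for each $\alpha\in E$, where \emph{short} means of length ${<}\,\alpha$.
\begin{itemize}
\item[(a)] If $s\le s_0$ is short and $a\in R\cap[\alpha]^{<\omega}$, then Claim~\ref{start} has a short witness $q$.
\item[(b)] If $r$ is short and $K$-good, then it has a short extension $r'$ with $K_{r'}\s K$ and $t_{r'}(\eta)\in K$ for some $\eta\ge\ell(r)$.
\item[(c)] If $q$ and $w$ are short, then $\alpha\in E_q$ and $r(q,w)$ is short.
\item[(d)] If $q$ and $u$ are short and $Y\s E_q$ has $u$-rank ${\le}\,n$, then this instance of the control of $\Phi_q$ by $(K_q,E_q)$ has a short witness $v$.
\end{itemize}

We show that $(K,E)$ $(n+1)$-controls $\Phi$. Let $u$ be legal, and let $C$ witness that $Y\s E$ has $u$-rank ${\le}\,n+1$. Let $a\in R$ be the value of $u$ on $C$. Extending $u$, we may assume that $\ell(u)\in E$. We drop $C$ into $E$, as in Shelah's club-guessing arguments \cite{She}:
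$$C^*:=\{\sup(E\cap(\eta+1))\mid\eta\in C\}\cup\{\ell(u)\}.$$
Then $C^*$ is a closed subset of $E\cup\{0\}$, and $\acc(C^*)\s C$. If $\beta<\gamma$ are consecutive in $C^*$, then the convex hull of $E\cap(\beta,\gamma)$ misses $C$, and so $Y\cap(\beta,\gamma)$ has $u$-rank ${\le}\,n$.

We construct a decreasing sequence $\langle q_\gamma\mid\gamma\in C^*\rangle$ of $K$-good conditions, whose common top $p$ satisfies $a\le_Rp$, such that:
\begin{itemize}
\item[(i)] $\gamma\le\ell(q_\gamma)<\gamma^E$, and $q_\gamma$ follows $u$ on $E$;
\item[(ii)] for each $\alpha\in Y\cap(\gamma+1)$, $t_{q_\gamma}$ takes a value in $K$ somewhere in $[\alpha,\alpha^E)$;
\item[(iii)] $K_{q_\gamma}\s K$.
\end{itemize}
At stage $\gamma$ it suffices to find a $K$-good $r$, below the earlier conditions, that satisfies (i) and satisfies (ii) for $\alpha<\gamma$. Indeed, (b) applied at $\gamma^E$ then yields $q_\gamma\le r$, and adds no point of $E$ to the domain.

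$\br$ Suppose that $\gamma=\min(C^*)$. Then $Y\cap\gamma=\emptyset$ and $a\s\min(C)<\gamma^E$. The condition $s:=s_0*(u\restriction(\gamma+1))$ has length in $[\gamma,\gamma^E)$ and agrees with $u$ on $E\cap(\gamma+1)$. By (a), there is a $K$-good $r\supseteq s$ of length ${<}\,\gamma^E$ with $a\le_R\tp(r)$. Put $p:=\tp(r)$.

$\br$ Suppose that $\gamma\in\acc(C^*)$. Let $r$ be the lower bound from Lemma~\ref{limitstep}. It follows $u$ at $\gamma$ as well, since $u(\gamma)=a\in R$ and $a\le_Rp=r(\gamma)$.

$\br$ Suppose that $\gamma$ has an immediate predecessor $\beta$ in $C^*$, and write $q:=q_\beta$. By (c), $E\setminus(\beta+1)\s E_q$. Apply (d) at $\gamma^E$ to $q$, $u\restriction(\gamma+1)$ and $Y\cap(\beta,\gamma)$. We get a legal $v$ with $\gamma\le\ell(v)<\gamma^E$ that follows $u$ on $E\cap(\beta,\gamma]$. Moreover, for each $\alpha\in Y\cap(\beta,\gamma)$, the function $\Phi_q(v)$ takes a value in $K_q\s K$ somewhere in $[\alpha,\alpha^{E_q})\s[\alpha,\alpha^E)$. Let $r:=r(q,v)$, which has length ${<}\,\gamma^E$ by (c). Since $r\le q*v$, it follows $u$ on $E$. Since $t_r$ extends both $t_q$ and $\Phi_q(v)$, it satisfies (ii) below $\gamma$.

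Finally, let $q:=q_{\ell(u)}$, and pick $\delta>\lambda$ with $q\s g_\delta$ and $t_q\s\Phi(g_\delta)$. The legal string $g_\delta$ is the required witness for $u$ and $Y$.
\end{proof}

\begin{cor}\label{out}
If $[\kappa]^{<\omega}$ is the union of fewer than $\lambda$ nonempty hereditary $\K$-compact sets, then $\lambda\notin\spec(\kappa)$.
\end{cor}
\begin{proof}
Suppose that a family $\F$ $\lambda$-covers $\Delta\in[\kappa]^\kappa$. We show that $\chi(\F)<\lambda$. For each legal $u$, choose $\{z^u_i\mid i<\lambda\}\s\F$ covering $\{\min(\Delta\setminus\eta)\mid\eta<\ell(u)\}$. Let $\Phi(u)(\eta)$ be the least $i$ with $\min(\Delta\setminus\eta)\in z^u_i$.

Apply Lemma~\ref{main} to $\Phi$ for every $n$ and each of the given sets $R$. Let $K^*$ be the union of the resulting members of $\K$, and let $E$ be the intersection of the resulting clubs with $\acc(\Delta)$. For either choice of $\K$, we have $|K^*|<\lambda$. Let $\nu<\lambda$ be an infinite cardinal bounding $|K^*|$ and the number of sets $R$.

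Fix $\gamma<\kappa$ and a legal $u$ of length $\gamma$. By Lemma~\ref{rank}, $E\cap\gamma$ is a union of $\nu$ sets $Y$, each of finite $u$-rank with respect to some $R$. For each $Y$, take the string $v$ provided by control, and collect the sets $z^v_i$ with $i\in K^*$. Since $E\s\acc(\Delta)$, the union of these $\nu$ members of $\F$ meets $[\alpha,\alpha^E)$ for every $\alpha\in E\cap\gamma$. By $(*)$, they cover $\acc(E)\cap E^\kappa_{>\nu}\cap\gamma$. Thus $\chi(\F)\le\nu$.
\end{proof}

\section{Realizing a prescribed spectrum}

In both applications we start in $V$ with a directed set $P$, an infinite cardinal $\Lambda$ with $|P|\le\Lambda<\kappa$, and a surjection $\pi:\Lambda\to P$. For $A\s P$, define the hereditary set
$$B_A:=\{a\in[\kappa]^{<\omega}\mid\pi[a\cap\Lambda]\text{ has an upper bound in }A\}.$$
Since no $\Lambda$-sequences are added, the covering and boundedness properties of $P$ used below are the same in $V$ and $W$.

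\subsection{Tukey spectra}\label{secC1}

\begin{proof}[Proof of Theorem~C(1)]
For $\theta\in\tuk(P)$, fix a witnessing sequence $\langle p_i\mid i<\theta\rangle$. Let $A_i$ be the set of $p\in P$ that lie above no $p_j$ with $j\ge i$. These sets form an increasing chain with union $P$, and none is cofinal. Put $\B_\theta:=\{B_{A_i}\mid i<\theta\}$. Fix a cofinal $P'\s P$ of size $\cf(P)$, and put $\B_*:=\{B_A\mid A\in[P']^{<\omega}\}$. Force with
$$\mathfrak B:=\{\B_*\}\cup\{\B_\theta\mid\theta\in\tuk(P)\}.$$

By Corollary~\ref{in}(1) with $\epsilon:=\Lambda$, the spectrum contains $\cf(P)$ and includes $\tuk(P)$. It contains $\omega$ by Fact~\ref{old}. Lemma~\ref{upper}, applied to the sets $B_{\{p\}}$ for $p\in P'$, gives $\chi(\kappa)=\cf(P)$.

Let $\lambda\le\cf(P)$ be an uncountable regular cardinal outside $\tuk(P)$, and let $\K$ be the set of ordinals below $\lambda$. We check that $R:=[\kappa]^{<\omega}$ is $\K$-compact. Given $\langle a_i\mid i<\lambda\rangle$, choose an upper bound in $P$ for each $\pi[a_i\cap\Lambda]$. For cofinally many $i$, these bounds lie below a single $\pi(\xi)$, and then $a_i\le_R\{\xi\}$. So $\lambda\notin\spec(\kappa)$ by Corollary~\ref{out}.
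\end{proof}

\subsection{Closed sets}\label{secB}

\begin{proof}[Proof of Theorem~B]
For $\chi\in X\cap\kappa$, we define a directed set $P_\chi$ with a least element $0$, and a collection $\mathcal S_\chi$ of $\chi$ downward closed subsets of $P_\chi$.

$\br$ If $\chi$ is regular, let $P_\chi:=\chi$, and let $\mathcal S_\chi$ consist of its nonempty proper initial segments.

$\br$ If $\chi$ is singular, fix an increasing sequence $\langle\theta_k\mid k<\cf(\chi)\rangle$ of regular cardinals above $\cf(\chi)$ that converges to $\chi$. Let
$$P_\chi:=\bigcup_{i<\cf(\chi)}\ \prod_{i\le k<\cf(\chi)}\theta_k,$$
where $f\le f'$ iff $\dom(f')\s\dom(f)$ and $f(k)\le f'(k)$ for all $k\in\dom(f')$. Let $\mathcal S_\chi$ consist of the sets $\{f\mid k\in\dom(f),\ f(k)\le\xi\}$, for $k<\cf(\chi)$ and $\xi<\theta_k$.

These objects have two properties.
\begin{enumerate}
\item $\mathcal S_\chi$ covers $P_\chi$, but no subcollection of size $\mu<\chi$ does.
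\item If $\lambda<\chi$ and $\lambda\ne\cf(\chi)$, then $P_\chi$ is a union of pieces such that any $\lambda$ elements of one piece have an upper bound in $P_\chi$. One piece suffices if $\cf(\chi)>\lambda$, and $\cf(\chi)$ pieces suffice otherwise.
\end{enumerate}
Both are clear for regular $\chi$. For singular $\chi$, prove (1) by diagonalizing on the coordinates $k$ with $\theta_k>\mu$. For (2), use $P_\chi$ itself if $\cf(\chi)>\lambda$, and otherwise use the sets $\{f\mid i\in\dom(f)\}$ with $\theta_i>\lambda$.

Let $P$ be the finite-support product of the $P_\chi$, and enlarge $\Lambda$ to a cardinal with $|P|\le\Lambda<\kappa$. Let $\B_\chi$ consist of the finite unions of sets $B_{\{p\in P\mid p(\chi)\in S\}}$ with $S\in\mathcal S_\chi$. Let $\mathfrak B$ consist of these collections, together with the singletons $\{[\xi]^{<\omega}\}$, for $\xi\in[\Lambda,\kappa)$, in case $\kappa\in X$. By (1) and Corollary~\ref{in}, $X\s\spec(\kappa)$ in $W$.

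Let $\lambda\le\kappa$ be an infinite cardinal of $W$ outside $X$. As $X$ is closed and contains $\omega$, $\nu:=\max(X\cap\lambda)$ exists. We have $|X|\le\nu$. Otherwise, computing in $V$, the supremum of the first $\nu^+$ members of $X$ would be a member of $X$ of cofinality $\nu^+$. Then $\nu^+\in X$, although $\nu<\nu^+\le\lambda$.

Consider all sets $R=B_A$ with $A=\prod_\chi A_\chi$, where for some finite $s\s X\cap\kappa$:
\begin{itemize}
\item $A_\chi=\{0\}$ for $\chi\notin s$;
\item $A_\chi\in\mathcal S_\chi$ for $\chi\in s\cap\lambda$;
\item $A_\chi$ is one of the pieces from (2) for $\chi\in s\setminus\lambda$.
\end{itemize}
In the last case $\cf(\chi)\in X$, so either $\cf(\chi)>\lambda$ or $\cf(\chi)\le\nu$. Thus there are at most $\nu$ sets $R$, and they cover $[\kappa]^{<\omega}$. Also, $R$ is included in a member of $\B_\chi$ for every $\chi\in X\cap\kappa$ outside $s\setminus\lambda$.

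If $\lambda=\kappa$, Lemma~\ref{upper} now gives $\chi(\kappa)\le\nu$, so $\lambda\notin\spec(\kappa)$.

Suppose that $\lambda<\kappa$, and let $\langle a_i\mid i<\lambda\rangle$ be a sequence in one such $R$. Choose an upper bound $p_i\in A$ for each $\pi[a_i\cap\Lambda]$. By (2), there is $\xi<\Lambda$ such that $p_i(\chi)\le\pi(\xi)(\chi)$ for all $i<\lambda$ and $\chi\in s\setminus\lambda$. Choose $\zeta\in[\Lambda,\kappa)$ with $\bigcup_ia_i\s\zeta$. Then $a_i\le_R\{\xi,\zeta\}$ for every $i$. Indeed, $\xi$ takes care of the collections $\B_\chi$ with $\chi\in s\setminus\lambda$, because the members of $\mathcal S_\chi$ are downward closed, and $\zeta$ takes care of the singletons. So $R$ is $[\lambda]^{<\omega}$-compact, and $\lambda\notin\spec(\kappa)$ by Corollary~\ref{out}.
\end{proof}

\begin{remark}\label{full}
The argument for $|X|\le\nu$ shows that if a closed set $X$ contains $\omega$, is closed under cofinalities and is unbounded in $\kappa$, then it contains every infinite cardinal up to $\kappa$. This pattern occurs too. For each infinite cardinal $\chi<\kappa$, put into $\mathfrak B$ the collection of finite unions of sets $\{a\mid a\cap\chi\s s\}$ with $s\in[\chi]^{<\omega}$. By Corollary~\ref{in}(1) and Fact~\ref{old}(1), $\spec(\kappa)$ then consists of all infinite cardinals ${\le}\,\kappa$ of $W$.
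\end{remark}

\section{Concluding remarks}

The classification is not complete for spectra that fail to be closed. Theorem~C concerns only their regular members, assumes $\chi(\kappa)<\kappa$, and makes an exception for inaccessible accumulation points.

\begin{q}
For strongly inaccessible $\kappa$, is $\spec(\kappa)\cap\reg$ always a Tukey spectrum? Which sets of singular cardinals can accompany a given regular part?
\end{q}

Clauses (1) and (2) of Theorem~A apply to every regular uncountable $\kappa$, but our forcing keeps $\kappa$ inaccessible.

\begin{q}
Which sets can be the $C$-sequence spectrum of the successor of a singular cardinal?
\end{q}

\end{document}
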